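\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{note}[thm]{Note}
\newcommand{\lev}{\operatorname{lev}}

\begin{document}

\title{$EL$-labelings of solvable lattices and subgroup intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Woodroofe gave an $EL$-labeling of the subgroup lattice of a solvable
group, with the chains of complements as its descending chains. We
extend this theorem to a family of intervals in arbitrary finite groups,
including every interval of prime power index. The labeling comes from
a theorem about abstract lattices, of a kind asked for by Shareshian and
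Woodroofe. We also show that the subgroup lattice of a solvable group is
dual admissible, while that of any other group has no $R$-labeling and
is not even partitionable.
\end{abstract}
\maketitle

\section{Introduction}

We work only with finite groups, lattices and complexes. Write $L(G)$
for the lattice of subgroups of a group $G$, and $[H,G]$ for the
interval of subgroups containing $H$. The \emph{order complex} $|L|$ of
a lattice $L$ has as faces the chains of $L\setminus\{\hat0,\hat1\}$.

A \emph{labeling} of $L$ gives each edge (cover relation) $x\lessdot y$
a value in a totally ordered set. It is an \emph{$R$-labeling} if every
interval has exactly one maximal chain whose labels increase from bottom
to top. It is an \emph{$EL$-labeling} if that chain is also
lexicographically first in its interval. In this case $|L|$ is shellable,
and is homotopy equivalent to a wedge of spheres, with an $(r-2)$-sphere
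for each descending maximal chain of length $r$ \cite{BW}. We call an
$EL$-labeling \emph{two-sided} if reversing the order of the labels
turns it into an $EL$-labeling of the dual lattice $L^{*}$.

Fix a chief series $1=N_0\subset N_1\subset\dots\subset N_k=G$. A
\emph{chain of complements} in $[H,G]$ is a chain
$H=C_k\subseteq\dots\subseteq C_0=G$, with repeated terms identified,
such that $C_iN_i=G$ and $C_i\cap HN_i=H$ for all $i$. For $G$ solvable
and $H=1$, Th\'evenaz \cite{Thevenaz} found that these chains count the
spheres in $|L(G)|$. Shareshian \cite{Shareshian} proved that $L(G)$ is
shellable exactly when $G$ is solvable, and conjectured the following.

\begin{thm}\label{thm:W}
\emph{(Woodroofe \cite{Woodroofe})} If $G$ is solvable, then $L(G)$ and
its dual have $EL$-labelings whose descending chains are the chains of
complements.
\end{thm}

Our first result allows the group to be nonsolvable. We count $1$ as a
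prime power.

\begin{thm}\label{thm:intervals}
Let $H$ be a proper subgroup of any group $G$, and suppose that each
index $|HN_{i+1}:HN_i|$ is a prime power. Then $[H,G]$ has a two-sided
$EL$-labeling whose descending chains are the chains of complements. Its
order complex is homotopy equivalent to a wedge of $(u-2)$-spheres, where
$u$ is the number of these indices that exceed $1$.
\end{thm}

When $H=1$ the hypothesis says precisely that $G$ is solvable, and we
recover Theorem \ref{thm:W}. The hypothesis also holds whenever $|G:H|$
is a prime power. Thus the lattice of block systems of every transitive
group of prime power degree has an $EL$-labeling.

\medskip
Shareshian and Woodroofe \cite[Section 1.2]{SW} asked for a class of
lattices that contains the subgroup lattices of solvable groups, has
other interesting members, and has $EL$-labelings for purely
combinatorial reasons. The closest work is on the \emph{comodernistic}
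lattices of Schweig and Woodroofe \cite{SchW}, in which every interval
has a left modular coatom. They construct $CL$-labelings, where the label
of an edge may depend on a chain below it. Li \cite{Li} states that
comodernistic lattices have $EL$-labelings with values in a
\emph{partially} ordered set; we make no use of this. In Section
\ref{sec:lm} we define \emph{solvable lattices}, and obtain integer labels
that serve for the lattice and its dual at once.

\begin{thm}\label{thm:lattices}
Every solvable lattice has a two-sided $EL$-labeling.
\end{thm}

Left modular lattices, lower semimodular lattices, the intervals of
Theorem \ref{thm:intervals}, and subalgebra lattices of finite solvable
Lie algebras are all solvable. So Theorem \ref{thm:lattices} contains the
existence of $EL$-labelings for supersolvable and semimodular lattices
\cite{Stanley,Bjorner}, for left modular lattices \cite{Liu}, and for
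solvable groups \cite{Woodroofe}.

\medskip
For $L(G)$ itself we can say more. Call $L$ \emph{dual admissible} if its
meet-irreducible elements have an order-preserving numbering
$z_1,z_2,\dots$ for which
\[
\lambda(x\lessdot y)=\max\{j: z_j\wedge y=x\}
\]
is an $R$-labeling. This is Stanley's admissibility \cite{Stanley} for
$L^*$, without the assumption that $L$ is graded. At the other extreme, a
complex (not necessarily pure) is \emph{partitionable} if we can choose a
subset $R(\mathbf c)$ of each facet $\mathbf c$ so that every face
$\sigma$, including $\emptyset$, satisfies
$R(\mathbf c)\subseteq\sigma\subseteq\mathbf c$ for exactly one facet.

\begin{thm}\label{thm:equiv}
The following are equivalent for a nontrivial group $G$.
\begin{enumerate}
\item $G$ is solvable.
\item $L(G)$ is dual admissible.
\item $L(G)$ has an $R$-labeling.
\item $|L(G)|$ is partitionable.
\end{enumerate}
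The labeling in \emph{(2)} can be taken to be a two-sided $EL$-labeling
whose descending chains are the chains of complements to any given chief
series.
\end{thm}

A pure partitionable complex of positive dimension need not even be
connected, so the topological obstructions in \cite{Shareshian} do not
give (4)$\Rightarrow$(1). The classification of simple groups enters this
paper only in Theorem \ref{thm:intervals}, through a result of Guralnick.

\section{Cutting orders and left modularity}\label{sec:lm}

We start with a variant of Stanley's rule in which any element of the
lattice may be a label. Say that $m$ \emph{cuts} the pair $x<y$ if
$x\le m$ and $y\nleq m$. For instance, $x$ cuts $x<y$. Given a total
order $\prec$ on $L$, put
\[
\lambda(x,y)=\text{the $\prec$-last element that cuts }x<y.
\]
We call $\prec$ a \emph{cutting order} if
$\lambda(x,y)\wedge y\lessdot y$ for all $x<y$.

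\begin{prop}\label{prop:cut}
If $\prec$ is a cutting order, then the restriction of $\lambda$ to edges
is a two-sided $EL$-labeling. No label is repeated on a maximal chain.
\end{prop}

\begin{proof}
An element that cuts an edge of $[x,y]$ cuts $x<y$. Conversely, an
element that cuts $x<y$ cuts exactly one edge of each maximal chain of
$[x,y]$. Hence the labels on such a chain are distinct, and the greatest
of them is $m=\lambda(x,y)$. This label is on the top edge $z\lessdot y$
if and only if $z=m\wedge y$. By induction, there is a unique increasing
chain $x=y_0\lessdot\dots\lessdot y_r=y$. It is given by
$y_{s-1}=\lambda(x,y_s)\wedge y_s$, and its $s$th label is
$\lambda(x,y_s)$.

We have seen that $y_{r-1}\lessdot y$ has a greater label than any other
top edge of $[x,y]$. Now let $a\ne y_1$ be an atom of $[x,y]$, and take
the least $s$ with $a\le y_s$. Then $s\ge2$. Since $a\nleq y_{s-1}$, the
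element $\lambda(x,y_s)$ cuts $x<a$, and so
\[
\lambda(x,a)\succeq\lambda(x,y_s)\succ\lambda(x,y_1).
\]
Thus $x\lessdot y_1$ has a smaller label than any other bottom edge.
Applying these two facts where another chain first leaves the increasing
chain (from above, or from below) gives both lexicographic conditions.
\end{proof}

\begin{note}
If $m=\lambda(x,y)$ and $z\in[x,y]$ is not below $m$, then
$\lambda(x,z)=m$, so $m\wedge z\lessdot z$. By the coatom criterion of
\cite[Lemma 2.12]{SchW}, $m\wedge y$ is left modular in $[x,y]$. A cutting
order is therefore a way of choosing the coatoms of a comodernistic
lattice consistently across all intervals.
\end{note}

Recall that $m$ is \emph{left modular} if
$(x\vee m)\wedge y=x\vee(m\wedge y)$ whenever $x\le y$, and that a lattice
is \emph{lower semimodular} if $a\lessdot a\vee b$ implies
$a\wedge b\lessdot b$. Let $\hat0=m_0\le m_1\le\dots\le m_k=\hat1$ be left
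modular elements. We call this chain \emph{solvable} if for all $x\in L$
and $0\le i<k$, the elements $x'=x\vee m_i$ and $t=x\vee m_{i+1}$ satisfy:
\begin{enumerate}
\item[(a)] $[x',t]$ is lower semimodular, and
\item[(b)] $(x'\vee y)\wedge z=x'\vee(y\wedge z)$ for all $y\in[x,t]$ and
$z\in[x',t]$.
\end{enumerate}
A lattice is \emph{solvable} if it has a solvable chain. Condition (b)
stands in for normality, and (a) for an abelian quotient. The definition
is modeled on Schmidt's characterizations of solvable groups
\cite[Theorem 5.3.5]{Schmidt}, which impose conditions of this type only
at $x=\hat0$.

\begin{example}
In a lower semimodular lattice, the chain $\hat0\le\hat1$ is solvable.
\end{example}

\begin{example}
A maximal chain of left modular elements is solvable. Indeed, each
$z\in[x',t]$ equals $x\vee(m_{i+1}\wedge z)$, and $m_{i+1}\wedge z$ is
$m_i$ or $m_{i+1}$. So $z$ is $x'$ or $t$, and (a) and (b) are trivial.
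\end{example}

\begin{example}
Let $A$ be a finite algebra over a field, not necessarily associative,
with ideals $0=I_0\subset\dots\subset I_k=A$ such that
$I_{i+1}I_{i+1}\subseteq I_i$. These ideals form a solvable chain in the
subalgebra lattice. Left modularity and (b) follow from the modular law
for subspaces. Each subalgebra $Y$ between $X+I_i$ and $X+I_{i+1}$ equals
$X+(Y\cap I_{i+1})$, so the sum of two of them is a subalgebra, and the
interval in (a) is modular.
\end{example}

The \emph{level} $\lev(x,y)$ of a pair $x<y$ is the greatest $i$ with
$y\nleq x\vee m_i$. On edges this is the weak separation labeling of
\cite{Liu,Woodroofe}. A labeling \emph{refines levels} if edges of smaller
level have smaller labels. For $z\in L$, let $d(z)$ be the greatest $i$
with $m_i\le z$.

\begin{lem}\label{lem:refine}
If $d$ is weakly increasing along $\prec$, then
$d(\lambda(x,y))=\lev(x,y)$. In particular, $\lambda$ refines levels.
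\end{lem}

\begin{proof}
Let $i=\lev(x,y)$. As $y\le x\vee m_{i+1}$, every $z$ that cuts $x<y$ has
$d(z)\le i$. The element $x\vee m_i$ cuts $x<y$ and attains this bound.
\end{proof}

Theorem \ref{thm:lattices} now follows from Proposition \ref{prop:cut}
and the next result.

\begin{thm}\label{thm:order}
A lattice with a solvable chain has a cutting order whose labeling
refines levels.
\end{thm}

\begin{proof}
Let $h(z)$ be the number of elements below $z$. Put $\hat1$ last, and
order the other elements lexicographically by the triples
\[
\bigl(\,d(z),\ -h(z\vee m_{d(z)+1}),\ h(z)\,\bigr),
\]
breaking ties in any way. Lemma \ref{lem:refine} applies to this order.

Given $x<y$ of level $i$, set $m=\lambda(x,y)$, $x'=x\vee m_i$,
$y'=y\vee m_i$ and $t=x\vee m_{i+1}$. Then $x'<y'\le t$. If $z$ cuts $x<y$
and $d(z)=i$, then $z\ge x'$ and $z\vee m_{i+1}\ge t$, with equality in the
latter just when $z\le t$. The elements achieving equality are exactly
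the members of $[x',t]$ that are not above $y'$, and $x'$ is one of them.
By the choice of order, $m$ is a maximal such element. Hence an upper
cover of $m$ in $[x',t]$ lies above $y'$, so that $m\lessdot m\vee y'$.
By (a),
\[
m\wedge y'\lessdot y'.
\]

Suppose now that $m\wedge y\le z\le y$. Using (b) and $x\le z$, we get
\[
m\wedge y'=x'\vee(m\wedge y)\le z\vee m_i\le y',
\]
so $z\vee m_i$ is either $m\wedge y'$ or $y'$. On the other hand
$m_i\wedge y\le m\wedge y\le z$, and left modularity gives
$z=(z\vee m_i)\wedge y$. Thus $z$ is either $m\wedge y$ or $y$, as
required.
\end{proof}

\section{Projecting into a chief factor}\label{sec:proj}

Let $G$ be any group, with chief series $N_0\subset\dots\subset N_k$, and
let $H$ be a subgroup. In $[H,G]$ we take $m_i=HN_i$, so that
$X\vee m_i=XN_i$. The Dedekind identity shows that each $m_i$ is left
modular and that (b) holds. To study (a), we use Woodroofe's projection
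\[
\rho_i(X)=XN_i\cap N_{i+1}=(X\cap N_{i+1})N_i .
\]
The following is a form of \cite[Proposition 3.4]{Woodroofe} that needs no
solvability.

\begin{lem}\label{lem:proj}
The interval $[XN_i,XN_{i+1}]$ is isomorphic to the sublattice of
$[\rho_i(X),N_{i+1}]$ formed by the subgroups that $X$ normalizes.
\end{lem}

\begin{proof}
The maps $Y\mapsto Y\cap N_{i+1}$ and $U\mapsto XU$ preserve order, and are
mutually inverse by the Dedekind identity.
\end{proof}

\begin{cor}\label{cor:modular}
If every $[HN_i,HN_{i+1}]$ is a modular lattice, then the subgroups $HN_i$
form a solvable chain in $[H,G]$.
\end{cor}

\begin{proof}
For $X\supseteq H$, Lemma \ref{lem:proj} identifies $[XN_i,XN_{i+1}]$ with a
sublattice of $[HN_i,HN_{i+1}]$. It is therefore modular, and (a) holds.
\end{proof}

For nonabelian chief factors we need one consequence of Guralnick's list
of the subgroups of prime power index in simple groups.

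\begin{thm}\label{thm:G}
\emph{(Guralnick \cite[Theorem 1]{Guralnick})} In a nonabelian simple
group, every proper subgroup of prime power index is maximal.
\end{thm}

\begin{lem}\label{lem:pp}
Suppose that $|HN_{i+1}:HN_i|$ is a prime power. Then
\begin{enumerate}
\item $[HN_i,HN_{i+1}]$ is modular.
\item If $X\supseteq H$ and $XN_{i+1}=G$, then $[XN_i,G]$ has at most two
elements.
\end{enumerate}
\end{lem}

\begin{proof}
We apply Lemma \ref{lem:proj}, writing $V=N_{i+1}/N_i$ and
$W=\rho_i(H)/N_i$. If $V$ is abelian, then $L(V)$ is modular, which gives
(1). In (2), an $X$-invariant subgroup of $V$ is $G$-invariant, hence is
$1$ or $V$.

Otherwise $V=T_1\times\dots\times T_r$, with the $T_s$ nonabelian simple
and permuted transitively by $G$. The index $|T_s:T_s\cap W|=|WT_s:W|$
divides $|V:W|=|HN_{i+1}:HN_i|$. By Theorem \ref{thm:G}, $T_s\cap W$ is
maximal in $T_s$ or equal to $T_s$. Let $W\subseteq Y\subseteq V$. Then
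$Y\cap T_s$ is $W\cap T_s$ or $T_s$, and in both cases is self-normalizing
in $T_s$. It is normal in the projection of $Y$ to $T_s$, so it equals that
projection. Thus $Y=\prod_s(Y\cap T_s)$, and $[W,V]$ is a Boolean lattice.
This gives (1). In (2), $X$ is transitive on the $T_s$. An $X$-invariant
$Y\in[W,V]$ contains all of them or none, so is $V$ or $W$.
\end{proof}

We will also need to know how the projections change along an edge.

\begin{lem}\label{lem:edge}
Let $E\lessdot F$ have level $i$. Then $E\cap N_j=F\cap N_j$ for $j\le i$,
and $EN_j=FN_j$ for $j>i$. Moreover, $\rho_j(E)\ne\rho_j(F)$ if and only
if $j=i$.
\end{lem}

\begin{proof}
For $j\le i$, the subgroup $E(N_j\cap F)=EN_j\cap F$ is not $F$, so it is
$E$. For $j>i$ we have $F\subseteq EN_j$ by definition. This proves the
first claim, and the two formulas for $\rho_j$ then give
$\rho_j(E)=\rho_j(F)$ for $j\neq i$. Finally, since $F\subseteq EN_{i+1}$,
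we have $E\rho_i(F)=FN_i\ne EN_i=E\rho_i(E)$.
\end{proof}

Let $u(X)$ be the number of $i$ with $\rho_i(X)\ne N_{i+1}$, or
equivalently with $XN_i\ne XN_{i+1}$.

\begin{cor}\label{cor:levels}
The levels appearing on any maximal chain of $[X,G]$ are exactly the $i$
with $\rho_i(X)\ne N_{i+1}$. In particular, the chain has length at least
$u(X)$.
\end{cor}

\section{Labeling $[H,G]$}

Under the hypothesis of Theorem \ref{thm:intervals}, Lemma \ref{lem:pp} and
Corollary \ref{cor:modular} show that the $HN_i$ form a solvable chain.
By Theorem \ref{thm:order} and Proposition \ref{prop:cut}, $[H,G]$ has a
two-sided $EL$-labeling that refines levels.

The cutting order used there need not extend inclusion. For a solvable
group there is a simpler one that does.

\begin{thm}\label{thm:admissible}
Let $G$ be solvable. Order its subgroups $M$ lexicographically by
\[
(\,|M\cap N_1|,\ |M\cap N_2|,\ \dots,\ |M\cap N_k|\,),
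\]
breaking ties in any way. This is a cutting order. Its labeling refines
levels, and shows $L(G)$ to be dual admissible.
\end{thm}

\begin{proof}
The function $d$ is weakly increasing along this order, so Lemma
\ref{lem:refine} applies. Let $E\subsetneq F$ have level $i$, and set
$M=\lambda(E,F)$ and $U=M\cap N_{i+1}$. Then $N_i\subseteq U$ and
$F\subseteq EN_{i+1}$. Since $N_{i+1}/N_i$ is abelian, $U$ is normalized by
$N_{i+1}$ as well as by $E$, hence by $F$.

Suppose $M\cap F\subsetneq X\subseteq F$. As $X=E(X\cap N_{i+1})$ is not
contained in $M$, we have $X\cap N_{i+1}\nsubseteq U$. So the subgroup $XU$
contains $N_i$ and meets $N_{i+1}$ in more than $U$, whence $XU\succ M$.
Therefore $XU$ does not cut $E\subsetneq F$. It contains $E$, so it
contains $F$, and $F=X(U\cap F)=X$. This proves $M\cap F\lessdot F$.

The order extends inclusion, so every subgroup properly containing $M$
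contains $F$. Thus $M$ is meet-irreducible. A subgroup cuts an edge
$E\lessdot F$ exactly when it meets $F$ in $E$. Hence $\lambda(E,F)$ is the
last meet-irreducible subgroup with this property.
\end{proof}

\begin{note}
Join-irreducibles cannot be used in place of meet-irreducibles. If $J$
were the first join-irreducible in an admissible labeling, then it would
be the last and least label on every maximal chain of
$[Y,\langle Y,J\rangle]$, for $J\nsubseteq Y$. This forces
$Y\lessdot\langle Y,J\rangle$, and in particular $J$ has prime order. In
$S_4$, the subgroups $J$ generated by $(1\,2)$, $(1\,2\,3)$ and
$(1\,2)(3\,4)$ are ruled out by the subgroups $Y$ generated by
$(1\,2\,3\,4)$, $(1\,4)$ and $(1\,3)$, respectively.
\end{note}

\subsection{Descending chains}

The next proposition completes the proof of Theorem \ref{thm:intervals}.
With Theorem \ref{thm:admissible}, it also gives (1)$\Rightarrow$(2) and
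the last sentence of Theorem \ref{thm:equiv}.

\begin{prop}\label{prop:desc}
Assume the hypothesis of Theorem \ref{thm:intervals}. For any labeling of
$[H,G]$ that refines levels, the descending maximal chains are the chains
of complements. Each has strictly decreasing levels and has length $u(H)$.
\end{prop}

\begin{proof}
Take a maximal chain with weakly decreasing levels, and an edge
$E\lessdot F$ on it of level $i$. All edges from $E$ upward have level at
most $i$, so $EN_{i+1}=G$ by Lemma \ref{lem:edge}. As $EN_i\subsetneq FN_i$,
Lemma \ref{lem:pp}(2) gives $FN_i=G$, and every later edge has level less
than $i$. So the levels strictly decrease. It follows that a maximal chain
is descending if and only if its levels weakly decrease. By Corollary
\ref{cor:levels}, its length is then $u(H)$.

On such a chain, let $C_i$ be the term lying above the edges of level at
least $i$ and below the others. Every term is some $C_i$. Lemma
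\ref{lem:edge} gives $C_iN_i=G$ and $C_i\cap N_i=H\cap N_i$, hence
$C_i\cap HN_i=H$.

Conversely, extend a chain of complements to a maximal chain. An edge
$E\lessdot F$ between $C_{i+1}$ and $C_i$ has $EN_{i+1}=G$ and
$EN_i\cap F=E(N_i\cap F)=E$, so it has level $i$. The levels thus decrease
weakly, and therefore strictly. Hence the extension added nothing, and
the chain is descending.
\end{proof}

\begin{cor}\label{cor:short}
Let $G$ be solvable, and let $E\lessdot X\subsetneq G$. If $[X,G]$ has a
descending maximal chain of length $r$, then every maximal chain of
$[E,G]$ has length at least $r+1$.
\end{cor}

\begin{proof}
We have $r=u(X)$. If $\rho_i(X)\ne N_{i+1}$, then the descending chain has
a unique edge $Y\lessdot Z$ of level $i$, and $YN_{i+1}=G$. Then
$\rho_i(X)=\rho_i(Y)$ is normal in $G$, so is $N_i$. Thus every $\rho_i(X)$
is $N_i$ or $N_{i+1}$. At the level $j$ of $E\lessdot X$ we have
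$\rho_j(E)\subsetneq\rho_j(X)$, which forces $\rho_j(X)=N_{j+1}$. Hence
$u(E)=r+1$, and Corollary \ref{cor:levels} applies.
\end{proof}

\section{Partitioning $L(G)$}

In Theorem \ref{thm:equiv}, the implication (2)$\Rightarrow$(3) holds by
definition. For the standard implication (3)$\Rightarrow$(4), let
$R(\mathbf c)$ be the set of terms at which the maximal chain $\mathbf c$
fails to increase. Call the intervals between consecutive members of
$\sigma\cup\{1,G\}$ the \emph{gaps} of a face $\sigma$. Then
$R(\mathbf c)\subseteq\sigma\subseteq\mathbf c$ says that $\mathbf c$ fills
each gap with its increasing chain, which determines $\mathbf c$.

It remains to prove (4)$\Rightarrow$(1). A chain of $[H,K]$ is \emph{long}
if it has the greatest possible length. Let $\Delta(H,K)$ be the
subcomplex of the order complex generated by the long chains. A vertex has
the same position in all long chains through it, and we call this position
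its \emph{color}. When $H$ and $K$ lie on a long chain of $L(G)$, we number
positions as in $L(G)$. Let $\alpha_{H,K}(S)$ count the faces of
$\Delta(H,K)$ with color set $S$, and define the flag $h$-numbers
\[
\beta_{H,K}(S)=\sum_{U\subseteq S}(-1)^{|S\setminus U|}\alpha_{H,K}(U).
\]

\begin{lem}\label{lem:even}
If $K$ is solvable and $[H,K]$ is not graded, then $\beta_{H,K}(S)=0$ for
some set $S$ of colors of even size.
\end{lem}

\begin{proof}
Label $L(K)$ as in Theorem \ref{thm:admissible}. In any interval, the
lexicographically first long chain is increasing: a descent would span a
subinterval of length $2$, where we could substitute the increasing chain.
So increasing chains are long. Filling gaps with increasing chains
therefore matches the faces of $\Delta(H,K)$ of color set $S$ with the long
chains that have descents only at colors in $S$. By inclusion-exclusion,
$\beta_{H,K}(S)$ counts the long chains with descent set exactly $S$.

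Let $I$ be the set of all colors, and $j$ the least color. A long chain
$H\lessdot X\lessdot\dots\lessdot K$ with descent set $I$ or
$I\setminus\{j\}$ is descending on $[X,K]$. By Corollary \ref{cor:short}, no
maximal chain of $[H,K]$ would be shorter than this one, and $[H,K]$ would
be graded. So $\beta_{H,K}$ vanishes on both sets, and one of them has even
size.
\end{proof}

From now on, let $G$ be a nonsolvable group of least order with $|L(G)|$
partitionable. The link of a face $\sigma$ is partitioned by the sets
$R(\mathbf c)\setminus\sigma$ for $\mathbf c\supseteq\sigma$, and the order
complex of each interval is a link. So all proper subgroups and proper
quotients of $G$ are solvable, and $G$ is nonabelian simple.

Write $\Delta=\Delta(1,G)$, with colors $1,\dots,n$. The color of a vertex
is the number of prime factors of its order, counted with multiplicity.
Every proper subgroup has at most $n$ such factors, and those with exactly
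$n$ are maximal.

We have $n\ge3$. Otherwise, let $P$ be a Sylow subgroup for the least prime
$p$ dividing $|G|$. Either $|P|=p$, and $|N_G(P):C_G(P)|$ divides $p-1$; or
$|P|=p^2$, and $P$ is abelian and maximal. In both cases $N_G(P)=C_G(P)$,
and Burnside's transfer theorem gives a normal $p$-complement, contrary to
simplicity.

\subsection{The top three colors}

\begin{lem}\label{lem:forest}
If $H$ is a vertex of $\Delta$ of color $n-2$, then the graph $\Delta(H,G)$
is a forest. In particular, $\beta_{H,G}(\{n-1,n\})\le0$.
\end{lem}

\begin{proof}
Suppose there is a cycle. It alternates between subgroups $B$ of color
$n-1$ and subgroups $M$ of color $n$, and the indices $|B:H|$ and (along
edges) $|M:B|$ are prime. Each $M$ is generated by its two neighbors, and
any two of the $M$ generate $G$. Since $H\ne1$, some $B$ on the cycle does
not normalize $H$. Among these, choose $B$ with $p=|B:H|$ greatest.

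The $p$-elements of $B$ generate a nontrivial subgroup $P$. The two
neighbors of $B$ generate $G$, so one of them, say $M$, does not normalize
$P$. Let $C$ be the core of $B$ in $M$. Then $p$ divides $|B:C|$, for
otherwise $P$ would be characteristic in $C$. Put $q=|M:B|$. By Galois'
theorem on solvable groups of prime degree, we may identify the cosets of
$B$ in $M$ with $\mathbb F_q$ so that $M/C$ acts faithfully by affine maps.
In particular, $p$ divides $q-1$.

Let $B'$ be the other neighbor of $M$ on the cycle. Then $B\cap B'=H$, so
the orbit of the coset $B$ under $B'$ has size $|B':H|$. As $|M:H|=pq$,
this size is $q$ or $p$.

If it is $q$, then $B'$ is transitive, and $B'$ normalizes $H$ because
$q>p$. Since $H$ fixes one point, it fixes all points. Thus
$H\subseteq C\subsetneq B$, and $H=C$.

If it is $p$, then $B'$ fixes the average of this orbit in $\mathbb F_q$.
Since $|B'|=|B|$, the groups $B$ and $B'$ are the stabilizers of two
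distinct points. An affine map with two fixed points is trivial, so again
$H=C$.

Either way $B$ normalizes $H$, a contradiction. For the last claim,
$\beta_{H,G}(\{n-1,n\})=1-v+e$, where $v$ and $e$ count the vertices and
edges of a nonempty forest.
\end{proof}

Let $\Gamma$ be the graph formed by the faces of $\Delta$ with colors in
$\{n-1,n\}$.

\begin{lem}\label{lem:sym}
If no component of $\Gamma$ has more edges than vertices, then $\Gamma$ is
a forest with at least two components.
\end{lem}

\begin{proof}
The group $G$ acts on $\Gamma$ by conjugation, preserving colors and fixing
no vertex. Suppose a component has two vertices $M,M'$ of color $n$. Each
of these groups fixes a vertex of the component, so
$G=\langle M,M'\rangle$ preserves it. If the component is a tree, then $G$
fixes its central vertex, or both ends of its central edge. Otherwise it
has a unique cycle, on which $G$ acts through a dihedral group, hence
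trivially. Neither is possible.

So each component is a star about a single vertex of color $n$. Such a
vertex is not normal in $G$, so there are at least two.
\end{proof}

\subsection{Counting facets}

Fix a partitioning of $|L(G)|$, and let $\mathbf c(\sigma)$ be the facet
assigned to the face $\sigma$. The difficulty is that $\mathbf c(\sigma)$
might fail to be long, even when $\sigma\in\Delta$. Put
$\varepsilon(\sigma)=0$ if $\mathbf c(\sigma)$ is long, and
$\varepsilon(\sigma)=1$ if not. Let $\delta_\sigma(S)$ be the number of long
facets $\mathbf c\supseteq\sigma$ for which $R(\mathbf c)\setminus\sigma$ has
color set $S$.

\begin{lem}\label{lem:count}
Let $[H,K]$ be a gap of $\sigma\in\Delta$, and let $S$ be a set of colors of
$\Delta(H,K)$. Suppose $\varepsilon(\sigma\cup\tau)=0$ for every nonempty
$\tau\in\Delta(H,K)$ with colors in $S$. Then
\[
\beta_{H,K}(S)=\delta_\sigma(S)+(-1)^{|S|}\varepsilon(\sigma).
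\]
\end{lem}

\begin{proof}
Let $\emptyset\ne U\subseteq S$. The map $\tau\mapsto\mathbf c(\sigma\cup\tau)$
is a bijection from the faces of $\Delta(H,K)$ with color set $U$ to the long
facets $\mathbf c\supseteq\sigma$ for which $R(\mathbf c)\setminus\sigma$ has
all its colors in $U$. Its inverse selects the vertices with colors in $U$.
Thus $\alpha_{H,K}(U)=\sum_{U'\subseteq U}\delta_\sigma(U')$, while
$\alpha_{H,K}(\emptyset)=1=\delta_\sigma(\emptyset)+\varepsilon(\sigma)$.
Now apply inclusion-exclusion.
\end{proof}

\begin{lem}\label{lem:long}
If $\sigma\in\Delta$ has a vertex of color at least $n-2$, then
$\mathbf c(\sigma)$ is long.
\end{lem}

\begin{proof}
Take a counterexample $\sigma$ that is maximal under inclusion. It lies in
maximal chains of two different lengths, so some gap $[H,K]$ is not graded.
By Lemma \ref{lem:count}, $\beta_{H,K}(S)\ge1$ for every color set $S$ of even
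size. If $K\ne G$, this contradicts Lemma \ref{lem:even}. If $K=G$, then $H$
has color at least $n-2$. Intervals of length at most $2$ are graded, so
the color is exactly $n-2$, and we contradict Lemma \ref{lem:forest}.
\end{proof}

\begin{proof}[Proof of (4)$\Rightarrow$(1) in Theorem \ref{thm:equiv}]
Let $S=\{n-1,n\}$ and $S'=S\cup\{n-2\}$. Summing over the vertices $H$ of
color $n-2$ and using Lemma \ref{lem:forest}, we have
\[
\beta_{1,G}(S)+\beta_{1,G}(S')
=\sum_{U\subseteq S}(-1)^{|S\setminus U|}\alpha_{1,G}(U\cup\{n-2\})
=\sum_H\beta_{H,G}(S)\le0 .
\]
By Lemma \ref{lem:long}, we may apply Lemma \ref{lem:count} with
$\sigma=\emptyset$ to both $S$ and $S'$. The two $\varepsilon$ terms cancel,
leaving $\delta_\emptyset(S)+\delta_\emptyset(S')\le0$. Hence
\[
\delta_\emptyset(S)=0\qquad\text{and}\qquad
\beta_{1,G}(S)=\varepsilon(\emptyset)\ge0 .
\]

Let $\tau$ be an edge of $\Gamma$. The facet $\mathbf c(\tau)$ is long, and
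$\delta_\emptyset(S)=0$ shows that $R(\mathbf c(\tau))$ is a proper subset of
$\tau$. So $\mathbf c(\tau)=\mathbf c(\{X\})$ for some endpoint $X$ of $\tau$.
This endpoint determines $\tau$, as the top two vertices of
$\mathbf c(\{X\})$. Therefore no component of $\Gamma$ has more edges than
vertices. By Lemma \ref{lem:sym}, $\Gamma$ is a forest with at least two
components, and so $\beta_{1,G}(S)\le-1$. This contradiction completes the
proof.
\end{proof}

\begin{note}
The hypothesis of Theorem \ref{thm:intervals} cannot be weakened to ask only
that every edge of $[H,G]$ have prime power index. The maximal subgroups
of $GL_3(2)$ are solvable and have index $7$ or $8$, so its subgroup lattice
satisfies the weaker condition. By Theorem \ref{thm:equiv}, that lattice
has no $R$-labeling.
\end{note}

\begin{thebibliography}{99}

\bibitem{Bjorner}
A.~Bj\"orner, \emph{Shellable and Cohen-Macaulay partially ordered sets},
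Trans. Amer. Math. Soc. \textbf{260} (1980), 159--183.

\bibitem{BW}
A.~Bj\"orner and M.~L. Wachs, \emph{Shellable nonpure complexes and posets.
I}, Trans. Amer. Math. Soc. \textbf{348} (1996), 1299--1327.

\bibitem{Guralnick}
R.~M. Guralnick, \emph{Subgroups of prime power index in a simple group},
J. Algebra \textbf{81} (1983), 304--311.

\bibitem{Li}
T.~Li, \emph{EL-shelling on comodernistic lattices}, arXiv:1907.06824.

\bibitem{Liu}
S.-C. Liu, \emph{Left-modular elements and edge labellings}, Ph.D. thesis,
Michigan State University, 1999.

\bibitem{Schmidt}
R.~Schmidt, \emph{Subgroup lattices of groups}, de Gruyter Expositions in
Mathematics, vol.~14, Walter de Gruyter, Berlin, 1994.

\bibitem{SchW}
J.~Schweig and R.~Woodroofe, \emph{A broad class of shellable lattices},
Adv. Math. \textbf{313} (2017), 537--563.

\bibitem{Shareshian}
J.~Shareshian, \emph{On the shellability of the order complex of the
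subgroup lattice of a finite group}, Trans. Amer. Math. Soc. \textbf{353}
(2001), 2689--2703.

\bibitem{SW}
J.~Shareshian and R.~Woodroofe, \emph{A new subgroup lattice
characterization of finite solvable groups}, J. Algebra \textbf{351}
(2012), 448--458.

\bibitem{Stanley}
R.~P. Stanley, \emph{Finite lattices and Jordan-H\"older sets}, Algebra
Universalis \textbf{4} (1974), 361--371.

\bibitem{Thevenaz}
J.~Th\'evenaz, \emph{The top homology of the lattice of subgroups of a
soluble group}, Discrete Math. \textbf{55} (1985), 291--303.

\bibitem{Woodroofe}
R.~Woodroofe, \emph{An $EL$-labeling of the subgroup lattice}, Proc. Amer.
Math. Soc. \textbf{136} (2008), 3795--3801.

\end{thebibliography}

\end{document}
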